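\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jbrac}[1]{\langle #1 \rangle}
\newcommand{\les}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Global Existence and Time Decay\\ for the Vlasov-Hartree System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Vlasov-Hartree system couples a classical gas of fermions to a condensate of bosons through the Coulomb force. Cavanagh recently proved that it is globally well-posed for large data with merely bounded fermion density, and estimated the growth and decay of its solutions. We give a short, self-contained proof of these results. The main observation is that Hardy's inequality makes the Picard map for the boson wavefunction a contraction in $L^2$. Existence and uniqueness then follow together, without regularization, compactness, averaging lemmas, or logarithmic estimates. The argument also gives better bounds at large times. In particular, for repulsive interactions the velocity support and the top-order Sobolev norm stay bounded.
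\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Hartree system}

In a cold mixture of heavy fermions and many light bosons, the fermions can behave classically while the bosons retain their quantum character. C\'ardenas, Miller, and Pavlovi\'c \cite{CMP} identified a mean-field regime in which this happens, and derived the Vlasov-Hartree system
\begin{equation}\label{VH}
\begin{aligned}
&\p_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0, && E=-\nabla V*|\phi|^2,\\
&i\p_t\phi+\tfrac12\Delta\phi=U\phi, && U=V*\rho,\quad \rho=\int f\,dv.
\end{aligned}
\end{equation}
The unknowns are the fermion density $f(t,x,v)\geq0$ and the boson wavefunction $\phi(t,x)$, where $x,v\in\R^3$. We take the Coulomb interaction
$$V(x)=\frac{\gamma}{4\pi|x|},$$
which is repulsive for $\gamma=1$ and attractive for $\gamma=-1$. At zero temperature the natural fermion densities are indicator functions, so one wants a Cauchy theory which asks for no smoothness of $f$. Such a theory was developed by Cavanagh \cite{Cav}, and our purpose is to simplify it.

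\subsection{Main results}

\textbf{a. Global existence.} We use the solution class of \cite{Cav}.

\begin{defn}\label{def}
A Lagrangian weak-mild solution on $[0,T]$ with data $(f_0,\phi_0)$ is a distributional solution $(f,\phi)$ of the Cauchy problem for \eqref{VH} with the following properties:
\begin{itemize}
\item $f\in L^\infty([0,T];L^1\cap L^\infty)$, each $f(t)$ has compact support, and $\phi\in C([0,T];H^s)$ for some $s>3/2$;
\item with $S(t)=e^{it\Delta/2}$, Duhamel's formula holds:
\begin{equation}\label{duhamel}
\phi(t)=S(t)\phi_0-i\int_0^tS(t-\tau)(U\phi)(\tau)\,d\tau;
\end{equation}
\item for almost every $t$, the quantities $\iint f\,dxdv$, $\int|\phi|^2dx$, and $\mathcal E=K_\phi+K_f+P$ equal their initial values, where
$$K_\phi=\frac12\int|\nabla\phi|^2dx,\qquad K_f=\frac12\iint|v|^2f\,dxdv,\qquad P=\int U|\phi|^2dx.$$
\end{itemize}
\end{defn}

The first result is \cite[Theorem 1]{Cav}, with the endpoint $s=2$ added.

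\begin{thm}[Global existence]\label{globalex}
Let $\gamma=\pm1$ and $s\in(3/2,2]$. Suppose that the density $f_0$ is bounded and compactly supported, and that $\phi_0\in H^s$. For every $T<\infty$, the system \eqref{VH} has exactly one Lagrangian weak-mild solution on $[0,T]$ with these data. It satisfies $\phi\in C([0,T];H^s)$, and the conservation laws hold at every time.
\end{thm}

\begin{remark}
As in \cite{Cav}, densities are understood to be nonnegative. Theorem \ref{globalex} remains true without this convention; see Remark \ref{signed}.
\end{remark}

\textbf{b. Asymptotic behavior.} The top-order quantities of the problem are $\|\phi(t)\|_{H^s}$ and the velocity support
$$Q(t)=\sup\{|v|:(x,v)\in\supp f(\tau),\ 0\leq\tau\leq t\}.$$

\begin{thm}[Growth/decay estimates]\label{growth}
Let $(f,\phi)$ be the solution given by Theorem \ref{globalex}.

(i) If $\gamma=1$ and $x\phi_0\in L^2$, then
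$$\|\rho(t)\|_{5/3}\les\jbrac t^{-3/5},\qquad\|\phi(t)\|_6\les\jbrac t^{-1/2},\qquad Q(t)+\|\phi(t)\|_{H^s}\les1.$$

(ii) If $\gamma=-1$, then
$$Q(t)\les\jbrac t,\qquad\|\phi(t)\|_{H^s}\les\jbrac t^{2s-2}.$$
\end{thm}

\begin{cor}\label{fields}
If $\gamma=-1$, then $\|E(t)\|_\infty+\|U(t)\|_\infty\les1$. If $\gamma=1$ and $x\phi_0\in L^2$, then
$$\|E(t)\|_\infty\les\jbrac t^{-1},\qquad\|U(t)\|_\infty\les\jbrac t^{-1/2},\qquad\|\phi(t)\|_\infty\les\jbrac t^{-\frac{2s-3}{4(s-1)}},$$
and $\|\rho(t)\|_p+\|\phi(t)\|_q\to0$ as $t\to\infty$ for $1<p<\infty$ and $2<q\leq\infty$.
\end{cor}

\begin{remark}
These statements contain \cite[Theorem 2 and Corollary 1]{Cav}. The bounds obtained there for $Q$ are $\ln^2\jbrac t$ in case (i) and $\jbrac t\ln\jbrac t$ in case (ii). Those for $\|\phi\|_{H^s}$ are $\jbrac t^{s/3}$ and $\jbrac t^{5s/3-1}$, multiplied by positive powers of $\ln\jbrac t$. Note that $2s-2<5s/3-1$.
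\end{remark}

\subsection{Background}

\textbf{The Vlasov-Hartree system.} The only earlier proof of Theorem \ref{globalex} that we know is the one in \cite{Cav}. It mollifies the system, bounds the approximate solutions by a logarithmic inequality in Besov spaces, and passes to the limit by velocity averaging. Uniqueness is proved separately by log-Lipschitz estimates and Osgood's lemma. Later works of Huang and Xie \cite{HX,HX2} and of Cavanagh \cite{Cav2} establish modified scattering for small data. The local theory in \cite{HX} uses Picard iteration but assumes $f_0\in C^1$, while \cite{Cav2} takes its existence theory from \cite{Cav}. The Lorentz space estimates in \cite[Section 2]{HX} give another route to the logarithm-free bound on $\|E\|_\infty$ used below.

\medskip
\textbf{The Vlasov-Poisson system.} Comparing two flows on average over the initial density goes back to Dobrushin \cite{Dob}, and Loeper \cite{Loe} used the mean-square distance to prove uniqueness for Coulomb forces. Decay for large data in the repulsive case is due to Illner and Rein \cite{IR} and Perthame \cite{Per}. Dolbeault and Rein \cite{DR} expressed the underlying identities through Lyapunov functionals, whose dissipation gives time-integrated estimates. We borrow that idea in Section \ref{decaysec}. For recent work on uniform velocity bounds for Vlasov-Poisson, see Wang \cite{Wang}.

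\medskip
\textbf{The Hartree equation.} Hardy's inequality is a standard tool in the $H^1$ theory, for which see Chadam and Glassey \cite{CG}. Couplings to finitely many classical nuclei were treated by Canc\`es and Le Bris \cite{CLB} and Baudouin \cite{Bau}, and large data decay by Hayashi and Ozawa \cite{HO}. We use two devices familiar from Kato's work \cite{Kato}: contracting in a weak norm on a ball of a strong norm, and exchanging two space derivatives for one time derivative.

\subsection{Key contributions and ideas of the proof}

\textbf{A contraction at low regularity.} A wavefunction $\phi$ determines in turn a field $E$, trajectories $X$, and a potential $U$. We show that each link in this chain is Lipschitz:
$$\|(U_1-U_2)\phi_1\|_{L^2}\les\|X_1-X_2\|_{L^2(f_0)}\les\int_0^t\|E_1-E_2\|_{L^2(\rho_2)}\,d\tau\les\int_0^t\|\phi_1-\phi_2\|_{L^2}\,d\tau.$$
The middle estimate is Gronwall's lemma. Each outer estimate uses the Cauchy-Schwarz inequality once and Hardy's inequality once. Since $f_0$ appears only as a weight, its regularity plays no role. The conservation laws can be checked directly on the resulting fixed point.

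\medskip
\textbf{Conservation laws and global existence.} Hardy's inequality also gives $\|E\|_\infty\leq\|\nabla\phi\|_2^2$, so the energy bounds the force and $Q$ grows at most linearly. The $H^s$ estimate is then linear in $\phi$. The proof of Theorem \ref{globalex} is contained in Sections \ref{basic} and \ref{gwp}.

\medskip
\textbf{Dispersion and time decay.} All the large time estimates are expressed through
\begin{equation}\label{Ddef}
D(t)=\|E(t)\|_\infty+\|\phi(t)\|_6^2+\|\rho(t)\|_{5/3}^{5/3}.
\end{equation}
We start from the weighted identity found in \cite{Cav}. Written as a dissipation law, it shows that $D$ is integrable in time when $\gamma=1$. Both top-order quantities are controlled by $\int_0^tD$. For the $H^s$ norm this follows from a resolvent estimate, which replaces the fractional commutator estimates of \cite{Cav}.

\subsection{Future questions}

In the repulsive case, the integrability of $\|E\|_\infty$ implies that every fermion has a limiting velocity. It is natural to ask whether the modified scattering of \cite{HX,Cav2} extends to large data. In the attractive case, we do not know whether $Q$ can be unbounded.

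\subsection{Notation and preliminaries}

We fix $s\in(3/2,2]$ and write
$$\|u\|_p=\|u\|_{L^p},\quad\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_2,\quad\jbrac t=\sqrt{2+t^2},\quad k(x)=|x|^{-2}.$$
The pairing $(u,w)=\int u\cdot\bar w\,dx$ also denotes the duality between $H^{-1}$ and $H^1$. Points of phase space are written $z=(x,v)$. Hardy's inequality, centered at an arbitrary point of $\R^3$, reads
\begin{equation}\label{hardy}
\big\|k*|u|^2\big\|_\infty\leq4\|\nabla u\|_2^2,\qquad u\in H^1.
\end{equation}
We also use $\|u\|_6\les\|\nabla u\|_2$ and interpolation between Sobolev spaces. Section \ref{disp} uses two more textbook estimates, the Hardy-Littlewood-Sobolev and Gagliardo-Nirenberg inequalities
\begin{equation}\label{textbook}
\|k*u\|_3\les\|u\|_{3/2},\qquad\|u\|_\infty\les\|u\|_6^{1-\theta}\|u\|_{\dot H^s}^\theta,\quad\theta=\frac1{2(s-1)}.
\end{equation}

\section{Basic estimates and conservation laws}\label{basic}

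\subsection{Functional inequalities}

We begin with the field generated by the bosons.

\begin{lem}\label{boson}
For $\phi\in H^s$ and $E=-\nabla V*|\phi|^2$,
$$\big\|V*|\phi|^2\big\|_\infty\leq\|\phi\|_2\|\nabla\phi\|_2,\qquad\|E\|_\infty\leq\|\nabla\phi\|_2^2,\qquad\|\nabla E\|_\infty\les\|\phi\|_{H^s}^2.$$
The map $\phi\mapsto E$ is continuous from $H^s$ to $C^1_b$.
\end{lem}

\begin{proof}
Since $|V|=k^{1/2}/4\pi$ and $|\nabla V|=k/4\pi$, the first two bounds follow from Cauchy-Schwarz and \eqref{hardy}. The Fourier transform of $\p_mE_n$ is $\gamma\xi_m\xi_n|\xi|^{-2}\widehat{|\phi|^2}$. Its $L^1$ norm is $\les\|\hat\phi\|_1^2\les\|\phi\|_{H^s}^2$ because $s>3/2$. Thus $\nabla E$ is continuous and satisfies the third bound. Finally, a bounded quadratic map is continuous, by polarization.
\end{proof}

The next lemma will be applied to the potential generated by the fermions.

\begin{lem}\label{fermion}
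For $u\in L^1\cap L^4$ and $0\leq\sigma\leq2$,
\begin{gather*}
\|V*u\|_\infty\les\|u\|_1^{1/6}\|u\|_{5/3}^{5/6},\qquad\big\|k*|u|\big\|_\infty\les\|u\|_{L^1\cap L^4},\\
\|(V*u)\psi\|_{H^\sigma}\les\|u\|_{L^1\cap L^4}\|\psi\|_{H^\sigma}.
\end{gather*}
\end{lem}

\begin{proof}
Splitting $V$ at radius $r$ gives $\|V*u\|_\infty\les r^{1/5}\|u\|_{5/3}+r^{-1}\|u\|_1$, and we optimize in $r$. The second bound holds because $k\in L^{4/3}+L^\infty$. Hence $W=V*u$ satisfies
$$\|W\|_\infty+\|\nabla W\|_\infty+\|\Delta W\|_3\les\|u\|_{L^1\cap L^4},$$
where we used $\Delta W=-\gamma u$. The case $\sigma=0$ of the product estimate is now clear, and the case $\sigma=2$ follows from
$$\|\Delta(W\psi)\|_2\leq\|\Delta W\|_3\|\psi\|_6+2\|\nabla W\|_\infty\|\nabla\psi\|_2+\|W\|_\infty\|\Delta\psi\|_2.$$
Interpolating the linear map $\psi\mapsto W\psi$ gives the remaining cases.
\end{proof}

\subsection{The linear Vlasov equation}

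Let $\mathcal X_T$ be the set of $\phi\in C([0,T];L^2)$ with $\sup_t\|\phi(t)\|_{H^s}<\infty$. Any $\phi\in\mathcal X_T$ is continuous in $H^{s'}$ for $3/2<s'<s$, so its field $E$ belongs to $C([0,T];C_b^1)$ by Lemma \ref{boson}. Therefore
$$\ddot X(t,z)=E(t,X(t,z)),\qquad(X,\dot X)(0,z)=z,$$
defines a flow $\Phi_t=(X,\dot X)$ of volume-preserving diffeomorphisms of $\R^6$. Both $\Phi_t(z)$ and $\Phi_t^{-1}(z)$ are $C^1$ in $(t,z)$.

\begin{lem}\label{transport}
Let $\phi\in\mathcal X_T$, and let $f_0$ be bounded with compact support. Then $f(t)=f_0\circ\Phi_t^{-1}$ is, up to null sets, the only bounded distributional solution of the Vlasov equation with field $E$ and datum $f_0$. Its support stays in a compact set, its integral and $L^p$ norms are constant, and
\begin{equation}\label{Qbd}
Q(t)\leq Q(0)+\int_0^t\|E\|_\infty\,d\tau,\qquad\|\rho(t)\|_{L^1\cap L^4}\les\|f_0\|_{L^1\cap L^\infty}\big(1+Q(t)^3\big).
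\end{equation}
Moreover, $\rho$ and $j=\int vf\,dv$ belong to $C([0,T];L^1\cap L^4)$, and
\begin{equation}\label{dtU}
U=V*\rho\in C^1([0,T];L^\infty),\qquad\p_tU=-\sum_m\p_mV*j_m.
\end{equation}
\end{lem}

\begin{proof}
By density, the weak formulation may be tested against any $\zeta\in C_c^1([0,T)\times\R^6)$. After changing variables by $\Phi_t$, it becomes
$$\int_0^T\!\!\int f(t,\Phi_t(z))\,\frac{d}{dt}\zeta(t,\Phi_t(z))\,dzdt+\int f_0(z)\zeta(0,z)\,dz=0.$$
Now $\zeta(t,\Phi_t(z))$ is itself an arbitrary element of $C^1_c([0,T)\times\R^6)$. So this condition says exactly that $f(t,\Phi_t(z))=f_0(z)$ almost everywhere. The claims about the support, the integral, and the norms follow. We obtain \eqref{Qbd} from $|\ddot X|\leq\|E\|_\infty$ and $\|\rho\|_\infty\les\|f_0\|_\infty Q^3$.

The map $t\mapsto f_0\circ\Phi_t^{-1}$ is continuous in $L^4$. This is clear for $f_0\in C_c$, and follows in general by density, since composition with $\Phi_t^{-1}$ is an isometry. As the support stays in a compact set, $\rho$ and $j$ are continuous in $L^1\cap L^4$. Integrating the Vlasov equation in $v$ gives $\p_t\rho+\nabla\cdot j=0$. Convolving with $V$ and using Lemma \ref{fermion}, we get \eqref{dtU}.
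\end{proof}

From now on, $f$, $\rho$, and $U$ denote the functions obtained from $\phi$ by Lemma \ref{transport}, and $\Gamma\phi$ denotes the right side of \eqref{duhamel}. By Lemma \ref{fermion}, the function $S(-\tau)(U\phi)(\tau)$ is continuous in $L^2$ and bounded in $H^s$. It is thus weakly continuous, and Bochner integrable, in $H^s$. Consequently,
$$\Gamma:\mathcal X_T\to C([0,T];H^s).$$

\subsection{Conservation laws and a priori estimates}

\begin{lem}\label{conservation}
If $\phi\in\mathcal X_T$ and $\Gamma\phi=\phi$, then $(f,\phi)$ is a Lagrangian weak-mild solution, and the conservation laws hold for every $t\in[0,T]$.
\end{lem}

\begin{proof}
We have $\phi\in C([0,T];H^s)$, so $U\phi\in C([0,T];H^s)$ by Lemmas \ref{fermion} and \ref{transport}. Hence $S(-t)\phi$ is $C^1$ in $H^s$, with derivative $-iS(-t)(U\phi)$. In particular, $\phi$ is $C^1$ in $H^{-1}$ and solves the Hartree equation. Only the conservation of $\|\phi\|_2$ and $\mathcal E$ remains to be shown.

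Since $S(t)$ is unitary and commutes with $\nabla$, we get $\frac d{dt}\|\phi\|_2^2=2\Imag(U\phi,\phi)=0$ and
\begin{equation}\label{Kphi}
K_\phi'=\Imag(\nabla(U\phi),\nabla\phi)=\Imag(\phi\nabla U,\nabla\phi).
\end{equation}
Differentiating $K_f=\frac12\int|\dot X|^2f_0\,dz$ gives $K_f'=\int j\cdot E\,dx$. Finally, $U$ is $C^1$ in $L^\infty$ and multiplication by $U(t)$ is bounded on $H^1$, so
$$P'=\int\p_tU\,|\phi|^2dx+2\Real(\p_t\phi,U\phi).$$
The first term equals $-\int j\cdot E\,dx=-K_f'$, by \eqref{dtU} and the oddness of $\nabla V$. By the Hartree equation, the second equals $\Imag(\nabla\phi,\nabla(U\phi))=-K_\phi'$.
\end{proof}

\begin{prop}\label{apriori}
For either sign of $\gamma$, every fixed point of $\Gamma$ satisfies
$$K_\phi(t)+K_f(t)\leq C_0,\qquad Q(t)\leq Q(0)+2C_0t,$$
where $C_0$ depends only on the data.
\end{prop}

\begin{proof}
Let $M=\|f_0\|_1\|\phi_0\|_2$. By Lemma \ref{boson},
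$$|P|\leq\|\rho\|_1\big\|V*|\phi|^2\big\|_\infty\leq M\|\nabla\phi\|_2\leq\tfrac12K_\phi+M^2.$$
Thus $\frac12K_\phi+K_f\leq\mathcal E(0)+M^2$, and the first bound follows since $K_f\geq0$. The second follows from \eqref{Qbd} and $\|E\|_\infty\leq2K_\phi$.
\end{proof}

\section{Global well-posedness}\label{gwp}

\subsection{The contraction estimate}

Let $A\geq1$ be an upper bound for $T$, $Q(0)$, and $\|f_0\|_{L^1\cap L^\infty}$. We equip
$$\mathcal B_{A,T}=\Big\{\phi\in\mathcal X_T:\sup_{t\leq T}\|\phi(t)\|_{H^s}\leq A\Big\}$$
with the metric of $C([0,T];L^2)$. This space is complete, because closed balls of $H^s$ are closed in $L^2$. Below, $C_A$ denotes constants depending only on $A$ and $s$.

\begin{prop}\label{contraction}
Let $\phi_1,\phi_2\in\mathcal B_{A,T}$ and $\delta(t)=\sup_{\tau\leq t}\|\phi_1(\tau)-\phi_2(\tau)\|_2$. Then for $t\leq T$,
$$\|\Gamma\phi_1(t)\|_{H^s}\leq\|\phi_0\|_{H^s}+C_At,\qquad\|\Gamma\phi_1(t)-\Gamma\phi_2(t)\|_2\leq C_A\int_0^t\delta(\tau)\,d\tau.$$
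\end{prop}

\begin{proof}
Write $E_n,X_n,\rho_n,U_n$ for the objects built from $\phi_n$. Lemmas \ref{boson} and \ref{fermion}, together with \eqref{Qbd}, give
\begin{equation}\label{ball}
\|\nabla E_n\|_\infty+\|k*\rho_n\|_\infty+\|U_n\|_\infty+\|U_n\phi_n\|_{H^s}\leq C_A.
\end{equation}
This proves the first estimate. We prove the second in three steps.

\medskip
\textbf{a. The fields.} We have $\big||\phi_1|^2-|\phi_2|^2\big|\leq|\phi_1+\phi_2||\phi_1-\phi_2|$. By Cauchy-Schwarz and \eqref{hardy},
$$|E_1-E_2|^2\leq\big(k*|\phi_1+\phi_2|^2\big)\big(k*|\phi_1-\phi_2|^2\big)\leq16A^2\,k*|\phi_1-\phi_2|^2.$$
Integrating against $\rho_2$ and moving the convolution onto $\rho_2$, we find
\begin{equation}\label{Ediff}
\int|E_1-E_2|^2\rho_2\,dx\leq16A^2\|k*\rho_2\|_\infty\|\phi_1-\phi_2\|_2^2\leq C_A\delta^2.
\end{equation}

\textbf{b. The trajectories.} Let $d(t)^2=\int|X_1-X_2|^2f_0\,dz$. The two flows start from the same points, so
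$$(X_1-X_2)(t)=\int_0^t(t-\tau)\big[E_1(\tau,X_1)-E_1(\tau,X_2)+(E_1-E_2)(\tau,X_2)\big]\,d\tau.$$
Take the norm in $L^2(f_0\,dz)$. Since $X_2$ pushes $f_0\,dz$ forward to $\rho_2\,dx$, the bounds \eqref{ball} and \eqref{Ediff} give $d(t)\leq C_A\int_0^t(d+\delta)\,d\tau$. By Gronwall's lemma, $d\leq C_A\delta$.

\medskip
\textbf{c. The potentials.} We have $U_n(x)=\int V(x-X_n)f_0\,dz$ and $|V(a)-V(b)|\leq\frac{|a-b|}{|a||b|}$. By Cauchy-Schwarz,
$$|U_1(x)-U_2(x)|^2\leq\left(\int\frac{|X_1-X_2|\,f_0\,dz}{|x-X_1||x-X_2|}\right)^2\leq(k*\rho_2)(x)\int\frac{|X_1-X_2|^2}{|x-X_1|^2}f_0\,dz.$$
Multiply by $|\phi_1(x)|^2$, integrate in $x$, and apply \eqref{hardy} at the point $X_1(t,z)$. This yields
$$\|(U_1-U_2)\phi_1\|_2^2\leq4\|k*\rho_2\|_\infty\|\nabla\phi_1\|_2^2\,d^2\leq C_A\delta^2.$$
Also $\|U_2(\phi_1-\phi_2)\|_2\leq C_A\delta$ by \eqref{ball}. Hence $\|U_1\phi_1-U_2\phi_2\|_2\leq C_A\delta$, and the second estimate follows from the unitarity of $S(t)$.
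\end{proof}

\subsection{Proof of Theorem \ref{globalex}}

\textbf{a. Local existence.} Take $A\geq1+\|\phi_0\|_{H^s}+Q(0)+\|f_0\|_{L^1\cap L^\infty}$ and $T_A=\min(1,1/(2C_A))$. By Proposition \ref{contraction}, $\Gamma$ maps $\mathcal B_{A,T_A}$ into itself and is a contraction. Its fixed point is a solution by Lemma \ref{conservation}.

\medskip
\textbf{b. Continuation.} Fix $T<\infty$ and consider a fixed point on any $[0,T']\subset[0,T]$. Proposition \ref{apriori} bounds $Q$ in terms of $T$ and the data. Then \eqref{Qbd} and Lemma \ref{fermion} give
$$\|\phi(t)\|_{H^s}\leq\|\phi_0\|_{H^s}+C_T\int_0^t\|\phi(\tau)\|_{H^s}\,d\tau,$$
so $\|\phi(t)\|_{H^s}\leq e^{C_TT}\|\phi_0\|_{H^s}$. The norm $\|f(t)\|_{L^1\cap L^\infty}$ is constant. We can therefore restart step a at time $T'$ with a value of $A$ which does not depend on $T'$. The flows and the Duhamel formulas concatenate, and finitely many steps cover $[0,T]$.

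\medskip
\textbf{c. Uniqueness.} Consider two solutions in the sense of Definition \ref{def} with the same data. After lowering $s$ within $(3/2,2]$ if necessary, both wavefunctions lie in some $\mathcal B_{A,T}$. By Lemma \ref{transport}, each $f_n$ is the density built from $\phi_n$, so $\Gamma\phi_n=\phi_n$. Proposition \ref{contraction} gives $\delta(t)\leq C_A\int_0^t\delta\,d\tau$. Thus $\phi_1=\phi_2$, and then $f_1=f_2$. \qed

\begin{remark}\label{signed}
Suppose that $f_0$ changes sign. Proposition \ref{contraction} still holds, with $|f_0|$ and $\int|f_n|\,dv$ as weights, so we only need a substitute for the bound on $Q$ in Proposition \ref{apriori}. The endpoint Strichartz estimate in Lorentz spaces \cite[Theorem 10.1]{KT} states that $\|S(t)u\|_{L^2_tL^{6,2}_x}\les\|u\|_2$. Since $|x|^{-1}\in L^{3,\infty}$, H\"older's inequality gives $\|E\|_\infty\les\|\phi\|_{L^{6,2}}^2$. Also $\|U\|_\infty\les\|\rho\|_1^{2/3}\|\rho\|_\infty^{1/3}\les Q$ by Lemma \ref{fermion}. On any interval $I$ with $\int_IQ\,d\tau\leq1$, Duhamel's formula and the conservation of $\|\phi\|_2$ therefore give
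$$\int_I\|E\|_\infty\,d\tau\les\|\phi_0\|_2^2\Big(1+\int_I\|U\|_\infty\,d\tau\Big)^2\les1.$$
Summing over such intervals, $Q(t)\les1+\int_0^tQ\,d\tau$, and Gronwall's lemma bounds $Q$. This remark is not used elsewhere.
\end{remark}

\section{Dispersive behavior}\label{disp}

In this section $(f,\phi)$ is the global solution, with $f_0\geq0$. Implicit constants depend only on $s$ and the data.

\subsection{Decay estimates}\label{decaysec}

Let $J=x+it\nabla=S(t)\,x\,S(-t)$ and
$$G(t)=\frac12\|J\phi(t)\|_2^2+\frac12\iint|x-tv|^2f(t)\,dxdv.$$
The following is a rearrangement of the weighted identity of \cite{Cav}. We prove it directly for the rough solution.

\begin{lem}\label{weighted}
If $x\phi_0\in L^2$, then $G\in C^1([0,\infty))$, and for $t>0$,
$$\frac d{dt}\Big(\frac Gt+tP\Big)=-\frac G{t^2}.$$
\end{lem}

\begin{proof}
Let $\Sigma=\{u\in H^1:xu\in L^2\}$. Since $xS(t)=S(t)(x-it\nabla)$, the group $S(t)$ is strongly continuous on $\Sigma$. By Lemmas \ref{fermion} and \ref{transport}, multiplication by $U(t)$ is a bounded operator on $\Sigma$ which depends continuously on $t$. Regard \eqref{duhamel} as a linear equation with $U$ given. Iteration produces a solution in $C([0,T];\Sigma)$ for every $T$, and it equals $\phi$ by Gronwall's lemma in $L^2$. Hence $S(-t)\phi$ is $C^1$ in $\Sigma$. Using $J(U\phi)=UJ\phi+it\phi\nabla U$ and \eqref{Kphi}, we obtain
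$$\frac12\frac d{dt}\|J\phi\|_2^2=\Imag(J(U\phi),J\phi)=t\int x\cdot\nabla U\,|\phi|^2dx+t^2K_\phi'.$$
Along trajectories we have $\frac d{dt}(X-t\dot X)=-tE(t,X)$, so
$$\frac12\frac d{dt}\int|X-t\dot X|^2f_0\,dz=-t\int x\cdot E\,\rho\,dx+t^2K_f'.$$
Since $\nabla V$ is odd and $x\cdot\nabla V=-V$,
$$\int x\cdot\nabla U\,|\phi|^2dx-\int x\cdot E\,\rho\,dx=\iint(x-y)\cdot\nabla V(x-y)\,|\phi(x)|^2\rho(y)\,dxdy=-P.$$
These integrals converge absolutely, because $|x||\phi|^2\in L^1$ and $\rho$ is bounded with compact support. Conservation of energy now gives $G'=-tP-t^2P'$, which is equivalent to the claim.
\end{proof}

\begin{prop}\label{decay}
The quantity $D$ in \eqref{Ddef} satisfies $D(t)\les1$. If $\gamma=1$ and $x\phi_0\in L^2$, then
$$D(t)\les\jbrac t^{-1},\qquad\int_0^\infty D(t)\,dt<\infty.$$
\end{prop}

\begin{proof}
Let $a\in\R$, with $a=0$ unless $x\phi_0\in L^2$. We claim that, uniformly in $a$,
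\begin{equation}\label{Dbd}
D\les\|(\nabla-iax)\phi\|_2^2+\iint|v-ax|^2f\,dxdv.
\end{equation}
The first two terms of $D$ depend only on $|\phi|$. They are bounded by applying the Hardy and Sobolev inequalities to $e^{-ia|x|^2/2}\phi$. For the third term, splitting the velocity integral at $|v-ax|=r$ gives
$$\rho\les r^3+r^{-2}\int|v-ax|^2f\,dv.$$
Optimizing in $r$ gives $\rho^{5/3}\les\int|v-ax|^2f\,dv$, which proves \eqref{Dbd}.

With $a=0$, Proposition \ref{apriori} gives $D\les1$. With $a=1/t$, we get $D\les G/t^2$. If $\gamma=1$, then $P\geq0$, so Lemma \ref{weighted} yields
$$\frac{G(t)}t+\int_1^t\frac{G(\tau)}{\tau^2}\,d\tau\leq G(1)+P(1),\qquad t\geq1.$$
The two terms on the left give the two remaining assertions.
\end{proof}

\subsection{Bounds on the top-order quantities}

\begin{prop}\label{top}
Let $N(t)=1+\int_0^tD\,d\tau$. For either sign of $\gamma$,
$$Q(t)\les N(t),\qquad\|\phi(t)\|_{H^s}\les N(t)^{2s-2}.$$
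\end{prop}

\begin{proof}
The bound on $Q$ follows from \eqref{Qbd}. By Lemma \ref{fermion} and H\"older's inequality,
\begin{equation}\label{Ubd}
\|U\|_\infty+\|\rho\|_{3/2}\les\|\rho\|_1^{1/6}\|\rho\|_{5/3}^{5/6}\les D^{1/2}.
\end{equation}
In particular, $\lambda=\sup_{t\geq0}\|U(t)\|_\infty$ is finite. Since $|j|\leq Q\rho$, \eqref{dtU} and \eqref{textbook} give $\|\p_tU\|_3\les QD^{1/2}$. Therefore
\begin{equation}\label{source}
\int_0^t\|\p_tU\|_3\|\phi\|_6\,d\tau\les\int_0^tQD\,d\tau\les N(t)^2.
\end{equation}

\textbf{a. The resolvent.} Let $H(t)=-\frac12\Delta+U(t)$. For $\eps>0$, set
$$R(t)=\big(1+\eps(H(t)+\lambda)\big)^{-1},\qquad R_0=\big(1-\tfrac\eps2\Delta\big)^{-1}.$$
Since $U+\lambda\geq0$, both operators map $L^2$ into $H^2$ and have norm at most $1$ on $L^2$. The identity $R-R_0=-\eps R(U+\lambda)R_0$ gives
\begin{equation}\label{compare}
\|R-R_0\|_{L^2\to L^2}\leq2\lambda\eps.
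\end{equation}
We also have $\|R\phi\|_6\leq\|\phi\|_6$. Indeed, let $u=R\phi\in H^2\subset L^\infty$, pair $u+\eps(H+\lambda)u=\phi$ with $|u|^4u$, and take real parts. Since $\Real(\nabla u,\nabla(|u|^4u))\geq0$, we get $\|u\|_6^6\leq\|\phi\|_6\|u\|_6^5$.

\medskip
\textbf{b. The high energy part.} The operator $1+\eps(H+\lambda):H^1\to H^{-1}$ is invertible, and is $C^1$ in $t$ by \eqref{dtU}. Its inverse is thus $C^1$, with $\p_tR=-\eps R(\p_tU)R$. Hence $\chi=(1-R)\phi$ is continuous in $H^1$ and $C^1$ in $H^{-1}$. As $R(t)$ commutes with $H(t)$,
$$\p_t\chi=-iH\chi+\eps R(\p_tU)R\phi.$$
The pairing $(H\chi,\chi)$ is real, and the last term has $L^2$ norm at most $\eps\|\p_tU\|_3\|\phi\|_6$. The $L^2$ energy estimate and \eqref{source} give $\|\chi(t)\|_2\leq\|\chi(0)\|_2+C\eps N(t)^2$. By \eqref{compare}, we may replace $R$ by $R_0$ on both sides, at the cost of enlarging $C$. On the other hand, Plancherel's theorem gives $\|(1-R_0)\phi\|_2\leq\sqrt\eps\,\|\nabla\phi\|_2\les\sqrt\eps$. Altogether,
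\begin{equation}\label{high}
\|(1-R_0)\phi(t)\|_2\leq\|(1-R_0)\phi_0\|_2+C\min\big(\eps N(t)^2,\sqrt\eps\big).
\end{equation}

\textbf{c. Integration in $\eps$.} If $s<2$, Plancherel's theorem and the substitution $r=\eps|\xi|^2/2$ give
$$\int_0^\infty\|(1-R_0)u\|_2^2\,\frac{d\eps}{\eps^{1+s}}=c_s\|u\|_{\dot H^s}^2,\qquad c_s=2^{-s}\int_0^\infty\frac{r^{1-s}}{(1+r)^2}\,dr\in(0,\infty).$$
Insert \eqref{high} and split the integral at $\eps=N^{-4}$. Since $1<s<2$,
$$\|\phi(t)\|_{\dot H^s}^2\les\|\phi_0\|_{\dot H^s}^2+N^4\int_0^{N^{-4}}\eps^{1-s}\,d\eps+\int_{N^{-4}}^\infty\eps^{-s}\,d\eps\les N^{4s-4}.$$
If $s=2$, we instead divide \eqref{high} by $\eps$ and let $\eps\to0$, which gives $\|\Delta\phi(t)\|_2\les N^2$. In both cases, the conservation of $\|\phi\|_2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{growth} and Corollary \ref{fields}}

If $\gamma=-1$, Proposition \ref{decay} gives $D\les1$, so $N(t)\les\jbrac t$. If $\gamma=1$ and $x\phi_0\in L^2$, it gives $D\les\jbrac t^{-1}$ and $N\les1$. Theorem \ref{growth} now follows from the definition of $D$ and Proposition \ref{top}.

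For the corollary, we use $\|E\|_\infty\leq D$ and the bound $\|U\|_\infty\les D^{1/2}$ from \eqref{Ubd}. In the repulsive case $\|\phi\|_{H^s}\les1$, so \eqref{textbook} gives
$$\|\phi(t)\|_\infty\les\|\phi(t)\|_6^{\frac{2s-3}{2(s-1)}}\les\jbrac t^{-\frac{2s-3}{4(s-1)}}.$$
Interpolation with the conserved $L^2$ norm shows that $\|\phi(t)\|_q\to0$ for $2<q\leq\infty$. Finally, $\rho$ is bounded in $L^1\cap L^\infty$ because $Q\les1$, and it tends to zero in $L^{5/3}$. Hence $\|\rho(t)\|_p\to0$ for $1<p<\infty$. \qed

\end{document}
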